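\documentclass[reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\I}{\mathrm I}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{A short proof of the reduction threshold for random quantum states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Jivulescu, Lupa and Nechita on the thresholds of the reduction criterion for random bipartite states. We first observe that the criterion holds exactly when the partial trace of a uniformly random projection has norm at most one. We then compute the Laplacian of a log-determinant. This one identity gives both sides of the threshold and covers all the asymptotic regimes, without moment expansions, free probability or strong convergence. It also yields an exponential probability bound valid in every dimension.
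\end{abstract}

\maketitle

\section{Introduction}

Entanglement is a basic resource of quantum information theory, and deciding whether a mixed state is entangled is computationally hard. In practice one relies on necessary conditions for separability. Each positive map $\varphi$ supplies one, since $[\id\otimes\varphi](\rho)\geq0$ for every separable state $\rho$. The transposition gives the well-known PPT criterion.

The \emph{reduction criterion} \cite{cag,hho} comes from the map $\varphi(X)=(\Tr X)\I_k-X$. For a state $\rho$ on $\C^n\otimes\C^k$ with marginals $\rho_A$ and $\rho_B$, it requires that
$$\rho^{red}:=\rho_A\otimes\I_k-\rho\geq0.$$
The \emph{simultaneous} criterion requires $\I_n\otimes\rho_B-\rho\geq0$ as well. A state which fails either test is distillable \cite{hho}.

The strength of a criterion can be measured on \emph{random induced states}, obtained by tracing out $\C^s$ from a uniformly distributed pure state on $\C^n\otimes\C^k\otimes\C^s$. Let $nk\to\infty$ and $s\sim cnk$. A number $c_0$ is a \emph{threshold} if the probability that the criterion holds tends to $0$ for $0<c<c_0$ and to $1$ for $c>c_0$. Aubrun \cite{aub} began the study of thresholds with the PPT criterion. Banica and Nechita \cite{bne12} treated its unbalanced version, and Aubrun and Nechita \cite{ane} the realignment criterion. For the reduction criterion, Jivulescu, Lupa and Nechita \cite{jln} proved the following theorem, in which
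$$c_{red}(k):=\frac{(1+\sqrt{k+1})^2}{k(k-1)},\qquad k\geq2.$$

\begin{theoremx}\label{thm:main}
Let $s\sim cnk$. For the reduction criterion:
\begin{enumerate}
\item if $k\to\infty$, the threshold is $0$. This includes the balanced case ($k\sim tn$) and the first unbalanced case ($n$ fixed);
\item if $k\geq2$ is fixed and $n\to\infty$ (second unbalanced case), the threshold is $c_{red}(k)$.
\end{enumerate}
For the simultaneous reduction criterion:
\begin{enumerate}\setcounter{enumi}{2}
\item if $n,k\to\infty$, the threshold is $0$;
\item if $d=\min(n,k)\geq2$ is fixed and $\max(n,k)\to\infty$, the threshold is $c_{red}(d)$.
\end{enumerate}
\end{theoremx}

The difficult part is (2). Its proof in \cite{jln} has three steps. A graphical moment expansion identifies the limiting eigenvalue distribution. Male's strong convergence theorem \cite{mal} excludes outlying eigenvalues. A computer-assisted study of discriminants then decides when the support is positive. Arizmendi, Nechita and Vargas \cite{anv} later placed the first step within operator-valued free probability, and Nechita \cite{nec} combined their result with the strong convergence theorem of Collins and Male \cite{cma}. Part (1) was sharpened in \cite{jln15}, using norm estimates for Wishart matrices.

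The proof given here needs none of these steps. The criterion is equivalent to $\|H\|\leq1$, where $H$ is the partial trace of a uniformly random projection. We compute the Laplacian of $\log\det(\lambda-H)$ and use the fact that a Laplacian has mean zero. When $\lambda$ follows the top of the spectrum, this bounds $\E\|H\|$ in every dimension. When $\lambda$ is fixed, it shows that the threshold cannot be lowered. Apart from the Gaussian description of induced states, the only result quoted in the proof is concentration of measure on the unitary group.

Several ingredients have a history. Conjugation by $\rho_A^{-1/2}$ is a standard device in connection with this criterion \cite{cag,hho}. It turns a Wishart matrix into the Choi matrix of a Haar random channel \cite{knp}, a model which Fukuda and Nechita \cite{fne} analysed through strong convergence. Tracking the top eigenvalue by the solution of $\Tr(\lambda-H)^{-1}=\text{const}$ is the barrier method of Batson, Spielman and Srivastava \cite{bss}, applied to covariance matrices in \cite{sve,cti}. The vanishing of the mean of a Laplacian is a form of the Schwinger--Dyson equations. Collins and Yamagishi \cite{cya} recently obtained edge bounds for Gaussian models by a different elementary method. We have not found the combination of the barrier with the Laplacian, used in Theorem \ref{thm:norm}, in the literature.

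Sections \ref{sec:criterion} and \ref{sec:random} translate the problem to random projections. Section \ref{sec:laplacian} contains the Laplacian formula and Section \ref{sec:norm} the norm bound. Theorem \ref{thm:main} is deduced in Sections \ref{sec:large-k} and \ref{sec:fixed-k}. The thresholds in \cite{jln} come with a description of the limiting spectrum for fixed $k$. We do not use it, but we recover it in Appendix \ref{app}.

\section{The reduction criterion}\label{sec:criterion}

Throughout, $k\geq2$. We write $\|\cdot\|$ and $\|\cdot\|_2$ for the operator and Hilbert--Schmidt norms, $(e_j)$ for the standard basis of $\C^k$, and $e_{ij}=e_ie_j^*$.

Let $X=\sum_{j=1}^kX_j\otimes e_j$ be an $nk\times s$ matrix with blocks $X_j\in M_{n\times s}(\C)$. Put
$$W=XX^*,\qquad W_A=[\id\otimes\Tr](W),\qquad R=W_A\otimes\I_k-W.$$
Place the blocks side by side to form $Y=[X_1\ \cdots\ X_k]\in M_{n\times ks}(\C)$, so that $W_A=YY^*$. Let $P=\sum_{i,j}e_{ij}\otimes P_{ij}$ be the orthogonal projection of $\C^k\otimes\C^s$ onto the range of $Y^*$, and let
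$$H=\sum_{j=1}^kP_{jj}\in M_s(\C)$$
be its partial trace. Note that $0\leq H\leq k\I_s$.

\begin{lemma}\label{lem:criterion}
For $h\geq0$, we have $W\leq h\,W_A\otimes\I_k$ if and only if $\|H\|\leq h$. In particular, $R\geq0$ if and only if $\|H\|\leq1$.
\end{lemma}

\begin{proof}
The columns of every $X_j$ lie in the range of $W_A$. After replacing $\C^n$ by this range, we may assume that $W_A$ is invertible. Then $P=Y^*W_A^{-1}Y$, so $P_{ij}=X_i^*W_A^{-1}X_j$. Hence $Z=(W_A^{-1/2}\otimes\I_k)X$ satisfies $Z^*Z=H$. The first inequality in the statement says that $ZZ^*\leq h\I$, and $\|ZZ^*\|=\|Z^*Z\|$.
\end{proof}

\section{Random quantum states and random projections}\label{sec:random}

From now on, $X$ has independent standard complex Gaussian entries. Then $X/\|X\|_2$ is a uniform unit vector of $\C^{nk}\otimes\C^s$, so $\rho=W/\Tr W$ is a random induced state \cite{zso}. By Lemma \ref{lem:criterion},
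\begin{equation}\label{eq:equiv}
\rho^{red}\geq0\iff\|H\|\leq1.
\end{equation}
Almost surely, $\Tr H=\operatorname{rank}Y=\min(n,ks)$. If $s<n$, this exceeds $s$, and so
\begin{equation}\label{eq:small-s}
\Prob(\rho^{red}\geq0)=0\qquad\text{when }s<n.
\end{equation}
We may therefore assume that $s\geq n$. Put $N=ks$. The law of $Y$ is invariant under right multiplication by unitaries, so $P$ is uniformly distributed on the compact manifold $\mathcal P$ of rank $n$ projections of $\C^N$. That is, $P=UP_0U^*$ with $P_0\in\mathcal P$ fixed and $U$ Haar distributed in $\mathcal U(N)$.

We use the following standard concentration inequality, in the form given by Meckes and Meckes \cite[Corollary 17]{mme}.

\begin{proposition}\label{prop:conc}
If $f:\mathcal U(N)\to\mathbb R$ is $\ell$-Lipschitz for $\|\cdot\|_2$ and $U$ is Haar distributed, then $\Prob(f(U)\geq\E f(U)+t)\leq\exp(-Nt^2/(12\ell^2))$ for all $t>0$.
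\end{proposition}

For two unitaries $U,\tilde U$, the corresponding partial traces satisfy
\begin{equation}\label{eq:lip}
\|H-\tilde H\|\leq\sum_j\|P_{jj}-\tilde P_{jj}\|_2\leq\sqrt k\,\|P-\tilde P\|_2\leq2\sqrt k\,\|U-\tilde U\|_2.
\end{equation}
Hence, for either choice of sign,
\begin{equation}\label{eq:conc}
\Prob\big(\pm(\|H\|-\E\|H\|)\geq t\big)\leq\exp(-st^2/48).
\end{equation}

\section{Laplacian formula}\label{sec:laplacian}

Let $(A_a)$ be an orthonormal basis of the real space of Hermitian $N\times N$ matrices. It satisfies
\begin{equation}\label{eq:basis}
\sum_aA_aBA_a=(\Tr B)\,\I_N\qquad\text{for all }B\in M_N(\C).
\end{equation}
For a function $f$ which is smooth near a point $P\in\mathcal P$, define
$$Lf(P)=\sum_a\frac{d^2}{d\tau^2}\Big|_{\tau=0}f\big(e^{\mathrm i\tau A_a}Pe^{-\mathrm i\tau A_a}\big).$$
Unitary conjugation preserves the law of $P$. Differentiating under the expectation, we get
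\begin{equation}\label{eq:mean-zero}
\E\,Lf(P)=0\qquad\text{for every smooth }f:\mathcal P\to\mathbb R.
\end{equation}

Let $\tr=\frac1s\Tr$ be the normalized trace on $M_s(\C)$. For real $\lambda>\|H\|$, put
$$\Phi_\lambda(P)=-\log\det(\lambda-H),\qquad G=(\lambda-H)^{-1},$$
$$g=\tr G,\qquad m=\tr(GH)=\lambda g-1.$$
Let $M$ be the Hermitian $k\times k$ matrix with entries $M_{ij}=\tr(GP_{ij})$. Its trace is $m$. Finally, put
$$r=\frac{nk}{s},\qquad Q_r(g,m)=g(m+r)-\frac{m(m+k^2)}{k}.$$

\begin{lemma}\label{lem:laplacian}
For fixed $\lambda$, at every $P\in\mathcal P$ with $\|H\|<\lambda$,
$$\frac{1}{2s^2}\,L\Phi_\lambda(P)=Q_r(g,m)-\Big\|M-\frac mk\,\I_k\Big\|_2^2.$$
\end{lemma}

\begin{proof}
Along the $a$-th curve, the first two derivatives of $P$ are $P_a'=\mathrm i[A_a,P]$ and $P_a''=-[A_a,[A_a,P]]$. Let $H_a'$ and $H_a''$ be their partial traces. Then
$$L\Phi_\lambda(P)=\sum_a\Tr(GH_a'')+\sum_a\Tr(GH_a'GH_a').$$
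By \eqref{eq:basis}, $\sum_aP_a''=2(n\I_N-NP)$. Hence $\sum_aH_a''=2(nk\I_s-ksH)$, and the first sum equals $2s^2(rg-km)$.

For the second sum, expand the commutators and use \eqref{eq:basis} and $P^2=P$. This gives, for all $B,C\in M_N(\C)$,
$$\sum_a\Tr(BP_a'CP_a')=\Tr B\,\Tr(CP)+\Tr C\,\Tr(BP)-2\Tr(BP)\Tr(CP).$$
With $B_{ij}=e_{ij}\otimes G$, we have
$$\Tr(GH_a'GH_a')=\sum_{i,j}\Tr(B_{ji}P_a'B_{ij}P_a'),\qquad\Tr B_{ij}=sg\delta_{ij},\qquad\Tr(B_{ji}P)=sM_{ij}.$$
So the second sum equals $2s^2(gm-\Tr M^2)$. It remains to substitute $\Tr M^2=m^2/k+\|M-\frac mk\I_k\|_2^2$.
\end{proof}

\section{A norm bound in all dimensions}\label{sec:norm}

The value of the threshold comes from completing a square. Put
$$u=\sqrt{k+1}-1,\qquad r_*=\frac{(k-1)u^2}{k}.$$
Since $k=u(u+2)$, we have $r_*=1/c_{red}(k)$. Comparing coefficients shows that, for all real $m$,
\begin{equation}\label{eq:square}
\frac{m(m+k^2)}{k}=(m+1)(m+r_*)-\frac{k-1}{k}\,(m-u)^2.
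\end{equation}

\begin{theorem}\label{thm:norm}
For all $k\geq2$ and $s\geq n\geq1$,
\begin{equation}\label{eq:norm}
\E\|H\|\leq\frac{u+r}{u+r_*}.
\end{equation}
Consequently, whenever $r=nk/s<r_*$,
\begin{equation}\label{eq:tail}
\Prob(\rho^{red}\geq0)\geq1-\exp\Big(-\frac{s}{768}\Big(1-\frac r{r_*}\Big)^2\Big).
\end{equation}
\end{theorem}

\begin{proof}
Let $g_0=(u+1)(u+r_*)/(u+r)$, so that $Q_r(g_0,u)=0$ by \eqref{eq:square}. Define
$$F(P)=\min_{\lambda>\|H\|}\big[sg_0\lambda+\Phi_\lambda(P)\big].$$
The bracket is strictly convex in $\lambda$ and tends to $+\infty$ at both ends of the interval. Its minimizer $\lambda(P)$ is the unique solution of $\tr(\lambda-H)^{-1}=g_0$ with $\lambda>\|H\|$. The left side of this equation has nonzero derivative in $\lambda$. By the implicit function theorem, $\lambda(\cdot)$ and $F$ are smooth on $\mathcal P$.

Fix $P$ and freeze $\lambda=\lambda(P)$. Near $P$ we have $F\leq sg_0\lambda+\Phi_\lambda$, with equality at $P$. Hence $LF(P)\leq L\Phi_\lambda(P)$, and Lemma \ref{lem:laplacian} gives
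$$LF(P)\leq2s^2\,Q_r\big(g_0,m(P)\big),\qquad\text{where }m(P)=g_0\lambda(P)-1.$$
The function $Q_r(g_0,\cdot)$ is concave. By \eqref{eq:mean-zero} and Jensen's inequality,
$$Q_r\big(g_0,\E\,m(P)\big)\geq0.$$
This concave function is positive at $0$ and vanishes at $u$, so it is negative on $(u,\infty)$. Therefore $\E\,m(P)\leq u$, and
$$\E\|H\|\leq\E\,\lambda(P)\leq\frac{u+1}{g_0}=\frac{u+r}{u+r_*}.$$

Now suppose that $r<r_*$. Since $r_*<k$, this implies $s>n$. We have $u/r_*=(1+\sqrt{k+1})/(k-1)<3$, so
$$1-\E\|H\|\geq\frac{1-r/r_*}{1+u/r_*}\geq\frac14\Big(1-\frac r{r_*}\Big).$$
Thus \eqref{eq:tail} follows from \eqref{eq:equiv} and \eqref{eq:conc}.
\end{proof}

\section{Balanced asymptotics and the first unbalanced case}\label{sec:large-k}

The next statement contains part (1) of Theorem \ref{thm:main}, together with the norm convergence by which that part is obtained in \cite{jln}.

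\begin{theorem}\label{thm:large-k}
Let $k\to\infty$ and $s\sim cnk$ with $c>0$, where $n\geq1$ may depend on $k$. Then $\Prob(\rho^{red}\geq0)\to1$. If $n=o(k^2)$, as in the balanced and first unbalanced cases, then also $\|R/(ks)-\I_{nk}\|\to0$ in probability.
\end{theorem}

\begin{proof}
We have $r\to1/c$, $u\to\infty$ and $r_*\geq u^2/2$. By \eqref{eq:norm}, $\|H\|\to0$ in probability, and the first claim follows from \eqref{eq:equiv}.

The entries of $W_A/(ks)-\I_n$ are centered with variance $1/(ks)$. So $\E\|W_A/(ks)-\I_n\|_2^2=n^2/(ks)$, which tends to $0$ if $n=o(k^2)$. Lemma \ref{lem:criterion} gives $\|W\|\leq\|H\|\,\|W_A\|$. Hence $\|W\|/(ks)\to0$ in probability, and the second claim follows.
\end{proof}

\begin{remark}
Since $r_*\sim k$, the bounds \eqref{eq:small-s} and \eqref{eq:tail} show more. When $n,k\to\infty$, the transition occurs at $s\sim n$. This recovers \cite[Theorem 4.1]{jln15}.
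\end{remark}

\section{Unbalanced asymptotics, second case}\label{sec:fixed-k}

We now prove part (2) of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:fixed-k}
Let $k\geq2$ be fixed, $n\to\infty$ and $s\sim cnk$ with $c>0$. Then $\Prob(\rho^{red}\geq0)$ tends to $1$ if $c>c_{red}(k)$, and to $0$ if $c<c_{red}(k)$.
\end{theorem}

\begin{proof}
Since $r\to1/c$, the first claim follows from \eqref{eq:tail}. For the second, suppose that $\Prob(\|H\|\leq1)$ stays bounded away from $0$ along a subsequence. We show that $1/c\leq r_*$.

Along this subsequence, $s\geq n$ by \eqref{eq:small-s}. The lower tail in \eqref{eq:conc} gives $\limsup\E\|H\|\leq1$. The upper tail then gives $\Prob(\|H\|>1+\varepsilon)\to0$ for every $\varepsilon>0$. The mean eigenvalue distributions of $H$ are carried by $[0,k]$. Along a further subsequence they therefore converge weakly to a probability measure $\nu$, and $\nu$ is carried by $[0,1]$. Put
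$$\mathfrak m(\lambda)=\int\frac{x}{\lambda-x}\,d\nu(x),\qquad\lambda>1.$$

Fix $\lambda\geq k+1$. Then $\Phi_\lambda$ is smooth on all of $\mathcal P$, and $\|G\|\leq1$. In the notation of \eqref{eq:lip}, the resolvent identity gives
$$|M_{ij}-\tilde M_{ij}|\leq\|H-\tilde H\|+\|P-\tilde P\|\leq2(\sqrt k+1)\|U-\tilde U\|_2.$$
By Proposition \ref{prop:conc}, $M-\E M\to0$ in probability. Conjugating $P$ by $V\otimes\I_s$, with $V\in\mathcal U(k)$, fixes $H$ and conjugates $M$ by $V$. Hence $\E M$ is a scalar matrix, and its trace $\E\,m$ tends to $\mathfrak m(\lambda)$. It follows that, in probability,
$$M\to\frac{\mathfrak m(\lambda)}{k}\,\I_k,\qquad m\to\mathfrak m(\lambda),\qquad g\to\frac{\mathfrak m(\lambda)+1}{\lambda}.$$
All these quantities are bounded. Taking expectations in Lemma \ref{lem:laplacian} and using \eqref{eq:mean-zero}, we obtain in the limit
\begin{equation}\label{eq:limit}
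\frac{(\mathfrak m(\lambda)+1)(\mathfrak m(\lambda)+1/c)}{\lambda}=\frac{\mathfrak m(\lambda)(\mathfrak m(\lambda)+k^2)}{k}.
\end{equation}

Both sides are real analytic on $(1,\infty)$, so \eqref{eq:limit} holds for all $\lambda>1$. As $\lambda\downarrow1$, $\mathfrak m(\lambda)$ increases to a limit $m_1\in[0,\infty]$. This limit is finite, for otherwise dividing \eqref{eq:limit} by $\mathfrak m(\lambda)^2$ would give $1=1/k$. By \eqref{eq:square},
$$(m_1+1)(m_1+1/c)=\frac{m_1(m_1+k^2)}{k}\leq(m_1+1)(m_1+r_*).$$
Thus $1/c\leq r_*$, that is, $c\geq c_{red}(k)$.
\end{proof}

\begin{proof}[Proof of parts (3) and (4) of Theorem \ref{thm:main}]
Exchanging the two tensor factors preserves the induced measure and exchanges the two reduction tests. If $n,k\to\infty$, both tests succeed with probability tending to $1$, by Theorem \ref{thm:large-k}. If $d=\min(n,k)$ is fixed, the same theorem applies to the test which acts on the large factor. The other test has threshold $c_{red}(d)$, by Theorem \ref{thm:fixed-k}.
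\end{proof}

The proof of Theorem \ref{thm:main} is now complete.

\appendix
\section{The limiting spectrum of the reduced matrix}\label{app}

Nothing in this appendix is used above. We give short derivations of the limiting law of $R/n$ and of the properties of its support, which were found in \cite{jln}.

For real $k\geq2$ and $c>0$, let $\mu_{k,c}$ be the free additive convolution of two free Poisson laws, one with rate $c(k^2-1)$ and jump size $1$, the other with rate $c$ and jump size $1-k$. This is the compound free Poisson law with free cumulants $\kappa_p=c\,[k^2-1+(1-k)^p]$; see \cite{nsp}. The first proof below is the Choi matrix argument of \cite{bne13,anv}, specialized to our map.

\begin{proposition}
Let $k\geq2$ be a fixed integer, $n\to\infty$ and $s\sim cnk$. Then $\frac1{nk}\E\Tr(R/n)^p\to\int x^p\,d\mu_{k,c}(x)$ for every $p\geq1$.
\end{proposition}

\begin{proof}
We have $R=\sum_{i,j}X_iX_j^*\otimes\varphi(e_{ij})$. Let $\gamma=(1\,2\cdots p)$, and let $\#$ count cycles. Wick's formula gives
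$$\E\Tr R^p=\sum_{\alpha\in\mathcal S_p}s^{\#\alpha}n^{\#(\gamma^{-1}\alpha)}\sum_{i_1,\dots,i_p}\Tr\big[\varphi(e_{i_1i_{\alpha(1)}})\cdots\varphi(e_{i_pi_{\alpha(p)}})\big].$$
It is classical that $\#\alpha+\#(\gamma^{-1}\alpha)\leq p+1$, with equality exactly when the cycles of $\alpha$ are the increasingly ordered blocks of a non-crossing partition \cite[Lecture 23]{nsp}.

Put $E=\sum e_{ij}\otimes e_{ij}$ and $C=\sum e_{ij}\otimes\varphi(e_{ij})=\I-E$. Since $E/k$ is a rank one projection, $C^b=\I+((1-k)^b-1)E/k$. A block made of $b$ consecutive points thus contributes the scalar matrix
$$\sum_{i_1,\dots,i_b}\varphi(e_{i_1i_2})\cdots\varphi(e_{i_bi_1})=[\Tr\otimes\id](C^b)=\frac{\kappa_b}{ck}\,\I_k.$$
Removing such blocks one at a time, we find that the limit is $\sum_{\pi\in NC(p)}\prod_{V\in\pi}\kappa_{|V|}$. By the moment-cumulant formula, this is the $p$-th moment of $\mu_{k,c}$.
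\end{proof}

\begin{remark}
In \cite{jln} it is also stated that the extreme eigenvalues of $R/n$ converge almost surely to the extreme points of the support of $\mu_{k,c}$. For this supplementary fact we offer no simplification. By strong convergence \cite{mal,cma}, the extreme eigenvalues of any self-adjoint polynomial in $W/n$ and the matrices $\I_n\otimes e_{ij}$ converge almost surely to the extreme points of the support of its limiting law. As in \cite{jln}, one applies this to $R/n$, using $R=\sum_{i,j}(\I_n\otimes e_{ij})W(\I_n\otimes e_{ji})-W$.
\end{remark}

In the next proof, the edge of the support is located by the usual method of inverting the Cauchy transform \cite{sch}. The identity \eqref{eq:square}, which holds for real $k$, replaces the discriminant computations of \cite{jln}.

\begin{proposition}
For real $k\geq2$ and $c>0$, the support of $\mu_{k,c}$ lies in $(0,\infty)$ if and only if $c>c_{red}(k)$. The only possible atom is at $0$, and its mass is $\max(0,1-ck^2)$.
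\end{proposition}

\begin{proof}
Let $a$ be the minimum of the support. The Cauchy transform $\mathcal G$ of $\mu_{k,c}$ satisfies $K(\mathcal G(x))=x$ for large $|x|$, where
$$K(z)=\frac1z+\sum_{p\geq1}\kappa_pz^{p-1}=\frac1z+\frac{c(k^2-1)}{1-z}-\frac{c(k-1)}{1+(k-1)z}.$$
On the interval $J=(-\frac1{k-1},0)$, the function
$$z^2K'(z)=-1+c(k^2-1)\Big(\frac{z}{1-z}\Big)^2+c(k-1)^2\Big(\frac{z}{1+(k-1)z}\Big)^2$$
decreases from $+\infty$ to $-1$. So $K$ has a single critical point $z_0\in J$, which is its maximum on $J$. The restriction of $K$ to $(z_0,0)$ has a real analytic inverse on $(-\infty,K(z_0))$, and this inverse agrees with $\mathcal G$ near $-\infty$.

If $a<K(z_0)$, then $\mathcal G$ continues analytically across $a$ with real values. By Stieltjes inversion there is then no mass near $a$, a contradiction. If $a>K(z_0)$, then differentiating $K(\mathcal G(x))=x$ at $x=K(z_0)$ gives $0=1$. Hence $a=\max_JK$.

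As $z$ runs over $J$, the quantity $m=-kz/(1+(k-1)z)$ runs over $(0,\infty)$. Substituting and using \eqref{eq:square}, we get
$$-zK(z)=c\Big[\frac{m(m+k^2)}{k(m+1)}-m\Big]-1=cr_*-1-\frac{c(k-1)(m-u)^2}{k(m+1)}.$$
Therefore $a>0$ if and only if $cr_*>1$.

The atoms are found as in \cite{jln}. By \cite{bvo}, the atoms of $\mu_1\boxplus\mu_2$ are the points $x+y$ with $\mu_1(\{x\})+\mu_2(\{y\})>1$, and the mass of such an atom is the excess over $1$. Our two free Poisson laws can have atoms only at $0$, with masses $\max(0,1-c(k^2-1))$ and $\max(0,1-c)$. This gives the last claim.
\end{proof}

\end{document}
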